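\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[letterpaper, hmargin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\db}{\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The foliated Hitchin-Kobayashi correspondence]{A short proof of the foliated Hitchin-Kobayashi correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Hitchin-Kobayashi correspondence of Baraglia and Hekmati for compact taut Riemannian foliations with transverse Gauduchon metric. The existence part is a single compactness argument for an equation whose perturbation term is affine in the metric. If compactness fails, an exact identity for the resolvent of the metric produces a destabilising projection. We also prove that this projection defines a coherent subsheaf, without appealing to the regularity theorem of Uhlenbeck and Yau or to theorems on separately meromorphic functions. Neither resolution of singularities nor the theory of transversally elliptic operators is needed.
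\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the foliated Hitchin-Kobayashi correspondence of Baraglia and Hekmati \cite{bh}. For the foliation by points, this correspondence is the theorem of Donaldson \cite{don}, Uhlenbeck-Yau \cite{uy} and Li-Yau \cite{ly}, so that theorem is reproved as well.

The setting is that of \cite{bh}. Let $X$ be a compact, connected, oriented manifold with a taut Riemannian foliation of complex codimension $n$ and a transverse Hermitian structure. Its Hermitian form $\omega$ is assumed to be Gauduchon, $\partial\db\omega^{n-1}=0$, so that degrees make sense. Let $E$ be a transverse holomorphic vector bundle. A transverse Hermitian metric $h$ on $E$ has a Chern curvature $F_h$ and a mean curvature $K(h)=i\Lambda F_h$.

\begin{definition}
\leavevmode
\begin{itemize}
\item[(i)] The metric $h$ is {\em Hermitian-Einstein} if $K(h)=\gamma\, Id_E$ for a real constant $\gamma$.
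\item[(ii)] Write $\mu=\deg/\rk$, with the degree recalled in Section \ref{sec:degree}. The bundle $E$ is {\em stable} if $\mu(\cF)<\mu(E)$ whenever $\cF\subset\cO(E)$ is a transverse coherent subsheaf with torsion-free quotient and $0<\rk\cF<\rk E$. A direct sum of stable bundles of equal slope is called {\em polystable}.
\end{itemize}
\end{definition}

\begin{theorem}[Baraglia-Hekmati]\label{thm:main}
Suppose that the transverse holomorphic bundle $E$ carries a transverse Hermitian metric. Then it carries a transverse Hermitian-Einstein metric if and only if it is polystable. If $E$ is simple, any two such metrics differ by a constant factor.
\end{theorem}

The proof in \cite{bh} adapts the continuity method of Uhlenbeck and Yau. It develops basic Sobolev spaces and a foliated resolution of singularities. It takes the Fredholm theory from \cite{elk}, the a priori estimates and the construction of a destabilising projection from \cite{lt}, and the regularity of that projection from \cite{uy}. The correspondence for basic bundles is also the subject of the recent preprint \cite{gko}, whose full text was not available to us and with which we make no comparison.

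We fix a metric $h_0$, write $h=h_0(f\cdot,\cdot)$, and study the equation
\[
K(h)-\gamma=\eps(1-f).
\]
Up to passing to the dual bundle, this equation was used by Wang, Yang and Yau \cite{wyy} in their recent proof of the non-foliated theorem, which is the closest earlier work to our existence argument. (For related iterative constructions see \cite{csz,fxyy}.) They prove a comparison principle and a Bochner-type gradient estimate, determine the range of solvability by a construction adapted from \cite{uy}, and then treat the limit $\eps\to0$ separately. The simplifications made here are as follows.

\begin{itemize}
\item[(1)] {\em One compactness statement.} For stable $E$, the solutions with $\eps$ in a bounded interval $(0,\hat\eps]$ form a precompact set. This closes the continuity method and takes the limit $\eps\to 0$ at the same time. We use no comparison principle, we do not rescale the solutions, and we differentiate the equation only to linearise it and to prove smoothness.

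\item[(2)] {\em One identity for the destabilising projection.} We use the resolvent $\delta(f+\delta)^{-1}$ in place of the fractional powers of $f$ in \cite{uy} and the spectral functions of $\log f$ in \cite{sim}. It satisfies the exact identity (\ref{equ:resolvent}). The Sobolev bound for the limiting projection, its weak holomorphicity and the slope inequality are all read off from this identity.

\item[(3)] {\em A direct proof that the projection is a subsheaf.} This is the step usually quoted from \cite{uy}. One of the arguments given there, and the later proof of Popovici \cite{pop}, restrict to lines and then use a theorem on separately meromorphic functions \cite{uy,shi}. We also restrict to lines, but only where the energy is small, so that only bounded holomorphic functions occur. These are handled by a polynomial expansion in the manner of Bernstein and Siciak \cite{sic}. The remaining set is removed by Levi's classical extension theorem.

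\item[(4)] {\em Ordinary elliptic theory.} As in \cite{bh}, we make basic operators elliptic by adding a leafwise Laplacian. A commutator argument shows that the resolvents of the resulting operators preserve basic sections, and this replaces \cite{elk}.
\end{itemize}

Two further devices are borrowed. The reference metric is chosen to fit an initial solution, as in \cite[Lemma 3.2.1]{lt}. Higher estimates are deduced from uniform convergence, measured by Donaldson's distance between metrics, an idea which goes back to \cite{don,sim}. Apart from Levi's theorem, we quote only textbook facts about linear elliptic equations, Sobolev functions, coherent sheaves and curvature. No result of \cite{bh} is used.

The paper is arranged as follows. Section \ref{sec:tg} contains the linear theory and the identities relating two metrics. Section \ref{sec:sheaves} treats degrees and the regularity of weakly holomorphic subbundles. In Section \ref{sec:he} we prove the necessity of polystability and the uniqueness statement, and in Section \ref{sec:hk} we prove existence.

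\section{Transverse geometry and basic operators}\label{sec:tg}

\subsection{Taut foliations}

A foliated chart has transverse coordinates $x\in\C^n$ and leafwise coordinates $y$. A form, section or differential operator is {\em basic} if it involves only $x$ when written in foliated charts and basic frames. The bundle $E$ has rank $r$ and has local basic holomorphic frames. A {\em metric} on $E$ always means a smooth basic Hermitian metric. We write $1$ for $Id_E$.

The spaces $L^p$ and $W^{k,p}$ are the ordinary ones on $X$. A subscript $B$ denotes the closed subspace of sections whose leafwise derivative vanishes as a distribution. We fix an exponent $N>\dim X$, so that $W^{2,N}$ embeds compactly in $C^1$.

As in \cite{bh}, the bundle-like metric is taken to have minimal leaves. Let $\chi$ be its leafwise volume form. Functions are integrated against $dv=\omega^n\wedge\chi/n!$, and $V=\int_X dv$. Rummler's formula \cite{rum} gives $d(\alpha\wedge\chi)=d\alpha\wedge\chi$ for every local basic $(2n-1)$-form $\alpha$. Put $P=i\Lambda\db\partial$. By the Gauduchon condition, every local basic function $u$ satisfies
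\begin{equation}\label{equ:stokes}
Pu\,dv=d(\alpha_u\wedge\chi),\qquad \alpha_u=\frac{i}{(n-1)!}\left(\partial u\wedge\omega^{n-1}+u\,\db\omega^{n-1}\right).
\end{equation}
In particular $\int_X Pu=0$ for smooth basic $u$ on $X$. Tautness and the Gauduchon condition enter only through (\ref{equ:stokes}).

\subsection{Basic elliptic operators}

\begin{lemma}\label{lem:linear}
Let $L$ be a basic second order linear operator on a foliated vector bundle, whose principal symbol is that of $P$ times the identity. Then:
\begin{itemize}
\item[(i)] $L$ is the restriction to basic sections of an elliptic operator $\widetilde L$ on $X$.
\item[(ii)] $L:W^{2,N}_B\to L^N_B$ is Fredholm of index zero.
\end{itemize}
\end{lemma}
\begin{proof}
Patch the local operators $L-\sum_a\partial_{y_a}^2$ with an ordinary partition of unity. The result $\widetilde L$ has a positive scalar principal symbol and agrees with $L$ on local basic sections. This proves (i).

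In any foliated chart and basic frame, $\widetilde L-L$ annihilates all functions of $x$. So it has the form $\sum_a B_a\partial_{y_a}$, where the $B_a$ have order at most one. Since $L$ commutes with $\partial_{y_b}$,
\[
\partial_{y_b}\widetilde Lu=\widetilde L(\partial_{y_b}u)+\sum_a(\partial_{y_b}B_a)\,\partial_{y_a}u .
\]
Let $d_y$ be the leafwise derivative, which is globally defined. Patching once more, we find an operator $L'$ with the same scalar principal symbol as $\widetilde L$, such that $d_y\widetilde L=L'd_y$.

For large $\lambda$, G\aa rding's inequality and elliptic regularity show that $\widetilde L+\lambda:W^{2,N}\to L^N$ is bijective and that $L'+\lambda$ is injective on distributions. If $(\widetilde L+\lambda)u$ is basic, then $(L'+\lambda)d_yu=0$, so $u$ is basic. Hence $L+\lambda:W^{2,N}_B\to L^N_B$ is bijective. It differs from $L$ by a compact operator.
\end{proof}

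Applying (i) to $P$ gives two estimates for smooth real basic functions. The local maximum principle \cite[Theorem 9.20]{gt} shows that, for a constant $a$ and a function $b$,
\begin{equation}\label{equ:mean}
u\ge0,\quad Pu\le au+b\quad\Longrightarrow\quad \sup u\le C_a\left(\|u\|_{L^1}+\|b\|_{L^N}\right).
\end{equation}
The kernel of $\widetilde P$ consists of the constants, by the strong maximum principle. So the $W^{2,N}$ estimate gives
\begin{equation}\label{equ:osc}
\sup u-\inf u\le C\sup|Pu| .
\end{equation}

\subsection{Change of metric}

Let $h_0$ and $h=h_0(f\cdot,\cdot)$ be metrics, with mean curvatures $K_0$ and $K$. Let $\partial_0+\db$ be the Chern connection of $h_0$. Then
\begin{equation}\label{equ:change}
K-K_0=i\Lambda\db\left(f^{-1}\partial_0f\right).
\end{equation}
Adjoints and norms refer to $h_0$, and $|\beta|^2=-i\Lambda\tr(\beta\wedge\beta^*)$ for an $\End E$-valued $(0,1)$-form $\beta$. If $a$ is basic and self-adjoint, then $\partial_0a=(\db a)^*$, so $|\db a|$ controls the full covariant derivative of $a$.

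\begin{lemma}\label{lem:identities}
For $\delta>0$ put $p=\delta(f+\delta)^{-1}$ and $q=1-p$, so that $0<p,q<1$. Then
\begin{align}
\tr(K-K_0)&=P\log\det f,\label{equ:det}\\
\tr\big(f(K-K_0)\big)&=P\tr f+\big|(\db f)f^{-1/2}\big|^2,\label{equ:trace}\\
\tr\big(q(K-K_0)\big)&=P\log\det(f+\delta)+\big|p^{-1/2}(\db p)q^{-1/2}\big|^2.\label{equ:resolvent}
\end{align}
\end{lemma}
\begin{proof}
Put $\Gamma=f^{-1}\partial_0f$. For any basic endomorphism $a$, (\ref{equ:change}) gives
\[
\tr\big(a(K-K_0)\big)=i\Lambda\db\tr(a\Gamma)-i\Lambda\tr(\db a\wedge\Gamma).
\]
Take $a=1$, $a=f$ and $a=q=f(f+\delta)^{-1}$. Then $\tr(a\Gamma)$ is $\partial\log\det f$, $\partial\tr f$ and $\partial\log\det(f+\delta)$ respectively. In the last case we have $f=\delta(p^{-1}-1)$, so $\Gamma=-q^{-1}(\partial_0p)p^{-1}$, while $\db q=-\db p$. The three formulas follow.
\end{proof}

Geometrically, (\ref{equ:resolvent}) is the Gauss-Codazzi equation for the diagonal in $(E,h)\oplus(E,\delta h_0)$.

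\section{Transverse coherent subsheaves}\label{sec:sheaves}

\subsection{Degree}\label{sec:degree}

Let $\cO(E)$ be the sheaf of basic holomorphic sections of $E$. A subsheaf $\cF$ is {\em transverse coherent} if it is pulled back, in small foliated charts, from a coherent sheaf in the variables $x$. Suppose that $\cO(E)/\cF$ is torsion-free. Then $\cF$ is a subbundle $F$ outside a transverse analytic set $S$ of complex codimension at least $2$ \cite[Chapter V, \S5]{kob}. Given a metric $h$, let $\pi$ be the orthogonal projection to $F$. The degree is
\begin{equation}\label{equ:degree}
\deg\cF=c_n\int_{X\setminus S}\tr K(h|_F)=c_n\int_{X\setminus S}\left(\tr(\pi K(h))-|\db\pi|^2\right).
\end{equation}
Here $c_n$ is the positive constant for which $c_n\tr K(h)\,dv=\frac{i}{2\pi}\tr F_h\wedge\omega^{n-1}\wedge\chi$, and the second equality is the Gauss-Codazzi equation \cite[Chapter I, \S6]{kob}.

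In \cite{bh} the same integrand is pulled back to a resolution before it is integrated. The resolution is a diffeomorphism away from null sets, so the two definitions give the same number. We will not need to know that this number is finite, and so we allow the value $-\infty$.

\begin{lemma}
The degree (\ref{equ:degree}) does not depend on $h$.
\end{lemma}
\begin{proof}
Let $h'=h(f\cdot,\cdot)$ be another metric, with projection $\pi'$. Each of $\pi,\pi'$ is obtained from the other by a smooth map of compact Grassmann bundles over $X$. So either both have square-integrable derivatives on $X\setminus S$, or neither does. In the second case both integrals are $-\infty$.

In the first case $u=\log\det(\pi f\pi+1-\pi)$ is bounded and $du\in L^2$. By (\ref{equ:det}) applied to $F$, the two integrands differ by $Pu$, which is therefore integrable. Since $S$ has real codimension at least $4$, it has zero capacity \cite[\S4.7.2]{eg}. That is, there are Lipschitz functions $\eta_j:X\to[0,1]$ vanishing near $S$, with $\eta_j\to1$ almost everywhere and $\|d\eta_j\|_{L^2}\to0$. These need not be basic. By (\ref{equ:stokes}),
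\[
\int_{X\setminus S}Pu=\lim_j\int_X\eta_jPu=-\lim_j\int_Xd\eta_j\wedge\alpha_u\wedge\chi=0. \qedhere
\]
\end{proof}

From now on, define $\gamma$ by $\mu(E)=c_n\gamma V$. Then $\int_X\tr(K(h)-\gamma)=0$ for every metric $h$, so $\gamma$ is the only possible Einstein factor. For $\cF$ of rank $k$ we obtain
\begin{equation}\label{equ:slope}
\deg\cF-k\mu(E)=c_n\int_{X\setminus S}\left(\tr\big(\pi(K(h)-\gamma)\big)-|\db\pi|^2\right).
\end{equation}

\subsection{Weakly holomorphic subbundles}

\begin{definition}
A {\em weakly holomorphic subbundle} of $(E,h)$ is an element $\pi\in W^{1,2}_B(\End E)$ with $\pi=\pi^*=\pi^2$ and $(1-\pi)\db\pi=0$ almost everywhere. The function $\tr\pi$ is integer-valued and lies in $W^{1,2}$, so it is a constant $k$, called the {\em rank}.
\end{definition}

The following statement is due to Uhlenbeck and Yau \cite{uy}. Its proof occupies the rest of this section.

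\begin{theorem}\label{thm:reg}
Let $\pi$ be a weakly holomorphic subbundle of rank $k$. The local basic holomorphic sections $s$ with $\pi s=s$ almost everywhere form a transverse coherent subsheaf $\cF\subset\cO(E)$ of rank $k$. The quotient is torsion-free, and the orthogonal projection to $\cF$ equals $\pi$ almost everywhere.
\end{theorem}

The assertion is local. In a foliated chart and a basic holomorphic frame, $\pi$ becomes an $r\times r$ matrix function on a polydisc in $\C^n$, such that
\begin{equation}\label{equ:admissible}
\pi\in W^{1,2},\qquad \pi^2=\pi,\qquad \rk\pi=k,\qquad |\pi|\le M,\qquad (1-\pi)\db\pi=0
\end{equation}
for some $M$. We use only these properties. Until the end of the section, norms are Euclidean, $D$ is the unit disc, and constants depend only on $n$, $r$ and $M$. For a set $A$ of positive measure, $\|\cdot\|_A$ is the $L^2$ norm for Lebesgue measure on $A$ normalised to have mass one.

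\begin{lemma}[Two constants]\label{lem:two}
Let $Q\subset\C^l$, $1\le l\le n$, be a polydisc centred at $0$, and let $A\subset Q$ have at least half the measure of $Q$. Put $\kappa=4^{-n}/2$. Every bounded holomorphic vector-valued function $g$ on $3Q$ satisfies
\[
\sup_Q|g|\le\Big(\sup_{3Q}|g|\Big)^{1-\kappa}\|g\|_A^\kappa .
\]
\end{lemma}
\begin{proof}
We may assume $\sup_{3Q}|g|=1$, so that $\log|g|$ is plurisubharmonic and non-positive. For $x\in Q$ we have $A\subset x+2Q\subset3Q$. The mean value inequality on $x+2Q$ and Jensen's inequality give
\[
\log|g(x)|\le\frac1{|2Q|}\int_A\log|g|\le\frac{\kappa}{|A|}\int_A\log|g|\le\kappa\log\|g\|_A. \qedhere
\]
\end{proof}

\begin{lemma}[Small energy]\label{lem:small}
There are positive constants $\tau_n,\theta_n,C_n$ with the following property. Let $\pi$ satisfy (\ref{equ:admissible}) on $D^n$. Let $\pi_0$ be a constant idempotent of rank $k$ with $|\pi_0|\le M$ and $\|\pi-\pi_0\|_{W^{1,2}(D^n)}\le\tau_n$. Then, almost everywhere on $\theta_nD^n$, $\im\pi$ is the graph of a holomorphic map $w:\theta_nD^n\to\Hom(\im\pi_0,\ker\pi_0)$ with $|w|\le C_n$.
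\end{lemma}

Before the proof we note a consequence. Call a point $x$ {\em regular} if $\im\pi$ agrees almost everywhere near $x$ with a holomorphic subbundle. By the Poincar\'e inequality, a map on $D^n$ with small Dirichlet energy is $W^{1,2}$-close to one of its own values. After rescaling, the lemma in dimension $n$ therefore shows that
\begin{equation}\label{equ:density}
\lim_{\rho\to0}\rho^{2-2n}\int_{x+\rho D^n}|d\pi|^2=0\quad\Longrightarrow\quad x\text{ is regular}.
\end{equation}
In particular, when $n=1$ every point is regular.

\begin{proof}[Proof of Lemma \ref{lem:small}]
Suppose first that $n=1$, and put $\beta=\partial\pi/\partial\bar z$. The Cauchy transform $T$ on $D$ is a right inverse of $\partial/\partial\bar z$, and it is bounded from $L^{4/3}$ to $L^4$ by the Hardy-Littlewood-Sobolev inequality. So $v\mapsto T(\beta v)$ has norm at most $C\tau_1$ on $L^4$. For small $\tau_1$, the equation $v+T(\beta v)=1$ has a matrix solution with $\|v-1\|_{L^4}\le C\tau_1$. The matrix $s=\pi v$ satisfies
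\[
\partial s/\partial\bar z=\beta v-\pi\beta v=0,
\]
where the product rule is justified by mollifying $\pi$. Thus $s$ is holomorphic. Since $\|s-\pi_0\|_{L^2}\le C\tau_1$, we have $|s-\pi_0|\le C\tau_1$ on $\frac12D$. For small $\tau_1$, the space $s(\im\pi_0)$ is then the graph of a holomorphic map $w$ with $|w|\le1$. This graph has dimension $k$ and lies in $\im\pi$, so it equals $\im\pi$. We take $\theta_1=\frac12$ and $C_1=1$.

Now let $n\ge2$, and assume the lemma in lower dimensions. Write points as $(z,t)\in D\times D^{n-1}$. Put $Q=\frac13\theta_{n-1}D^{n-1}$, and fix $\delta\in(0,\frac14)$ with
\[
(2\delta)^\kappa\,3^{1/\kappa}\le\tfrac12 .
\]
Let $w(z,t)$ be the linear map whose graph is $\im\pi(z,t)$, wherever such a map exists. It depends measurably on $(z,t)$.

Almost every slice $\pi(z,\cdot)$ and $\pi(\cdot,t)$ satisfies (\ref{equ:admissible}). If $\tau_n$ is small, then by Fubini's theorem and Chebyshev's inequality the inductive hypothesis applies to most of these slices. We obtain sets $A\subset\delta D$ and $B\subset Q$, of at least half the measure of $\delta D$ and $Q$ respectively, such that up to null sets:
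\begin{itemize}
\item[(a)] for $z\in A$, the map $w(z,\cdot)$ is holomorphic on $3Q$ and bounded by $C_{n-1}$;
\item[(b)] for $t\in B$, the map $w(\cdot,t)$ is holomorphic on $\frac12D$ and bounded by $1$.
\end{itemize}

Let $\varphi_0,\varphi_1,\dots$ be the polynomials in $z$ which are orthonormal for $\|\cdot\|_A$, with $\deg\varphi_j=j$. The maximum principle at infinity gives $\sup_{3\delta D}|\varphi_j|\le3^j\sup_{\delta D}|\varphi_j|$. Hence, by Lemma \ref{lem:two},
\[
\sup_{\delta D}|\varphi_j|\le3^{j/\kappa}.
\]
By (a), the coefficients
\[
a_j(t)=\frac1{|A|}\int_Aw(z,t)\,\overline{\varphi_j(z)}
\]
are holomorphic on $3Q$ and bounded by $C_{n-1}$. By (b), for $t\in B$ the map $w(\cdot,t)$ differs on $\delta D$ by at most $2(2\delta)^j$ from its Taylor polynomial of degree $j-1$. That polynomial is orthogonal to $\varphi_j$, so $|a_j|\le2(2\delta)^j$ almost everywhere on $B$. A second application of Lemma \ref{lem:two} gives
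\[
\sup_Q|a_j|\le C(2\delta)^{\kappa j}.
\]
By the choice of $\delta$, the series $\widetilde w=\sum_ja_j(t)\varphi_j(z)$ converges uniformly on $\delta D\times Q$. Its sum is holomorphic and bounded by a constant $C_n$.

It remains to identify $\widetilde w$ with $w$. For $t\in B$, the map $w(\cdot,t)$ lies in the closure of the polynomials in $L^2(A)$. So $\widetilde w=w$ almost everywhere on $A\times B$. A holomorphic function on a domain is determined by its values on a set of positive measure, so (a) extends this equality to $A\times Q$. Finally, for almost every $t\in Q$, the case $n=1$ of (\ref{equ:density}) shows that $\im\pi(\cdot,t)$ is a holomorphic subbundle over $D$. It agrees with the graph of $\widetilde w(\cdot,t)$ almost everywhere on $A$, and hence on $\delta D$. We take $\theta_n=\min(\delta,\theta_{n-1}/3)$.
\end{proof}

We use Levi's theorem in the following form \cite{levi}, \cite[Chapter 1]{siu}. Let $U\subset\C^{n-1}$ be a ball, $U'\subset U$ a non-empty open set, and $\rho>0$. Then every meromorphic function on the Hartogs figure
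\begin{equation}\label{equ:hartogs}
\big(\{\rho/2<|z|<\rho\}\times U\big)\cup\big(\rho D\times U'\big)
\end{equation}
extends meromorphically to $\rho D\times U$.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Let $\pi$ satisfy (\ref{equ:admissible}) on a polydisc $\Omega$, and let $\Sigma\subset\Omega$ be the closed set of points which are not regular. Since $|d\pi|^2$ is integrable, the limit in (\ref{equ:density}) is zero outside a set of vanishing $(2n-2)$-dimensional Hausdorff measure \cite[\S2.4.3]{eg}. Thus $\mathcal H^{2n-2}(\Sigma)=0$. In particular, $\Sigma$ does not disconnect any domain.

On $\Omega\setminus\Sigma$, $\im\pi$ is a holomorphic subbundle. Choose a splitting $\C^r=\C^k\oplus\C^{r-k}$ for which one fibre is a graph. Then $\im\pi$ is the graph of a matrix $w$ of meromorphic functions on $\Omega\setminus\Sigma$.

We claim that $w$ extends meromorphically to $\Omega$. For $n=1$ the set $\Sigma$ is empty, so let $n\ge2$ and take a point of $\Sigma$ as origin. The projection $\C^n\setminus\{0\}\to\mathbb{CP}^{n-1}$ is locally Lipschitz, so the image of $\Sigma\setminus\{0\}$ is a null set. We may therefore choose linear coordinates $(z,t)$ in which the $z$-axis meets $\Sigma$ only at $0$. For small $\rho$ and a sufficiently small ball $U$ about $0$, the set $\{\rho/2\le|z|\le\rho\}\times\overline U$ misses $\Sigma$. The projection of $\Sigma\cap(\rho\overline D\times\overline U)$ to $\overline U$ is compact and null, so it misses some non-empty open set $U'\subset U$. Hence the figure (\ref{equ:hartogs}) misses $\Sigma$, and Levi's theorem extends $w$ from it to $\rho D\times U$. The extension agrees with $w$ on the connected set $(\rho D\times U)\setminus\Sigma$. This proves the claim.

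Near any point we can now write $w=a/b$, with $a$ a holomorphic matrix and $b\not\equiv0$ a holomorphic function. A holomorphic section $(s_1,s_2)$ lies in $\im\pi$ almost everywhere exactly when $bs_2=as_1$. So $\cF$ is locally the kernel of a homomorphism $\cO^r\to\cO^{r-k}$. It is therefore coherent, with torsion-free quotient, and where $b\neq0$ it is the graph of $w$.
\end{proof}

\section{Consequences of the Hermitian-Einstein equation}\label{sec:he}

The arguments in this section are the usual ones \cite{kob,lt}.

\begin{proposition}\label{prop:necessary}
If $E$ has a Hermitian-Einstein metric, then $E$ is polystable.
\end{proposition}
\begin{proof}
Computing (\ref{equ:slope}) with this metric gives $\deg\cF-k\mu(E)=-c_n\int|\db\pi|^2$. If $E$ is not stable, then $\db\pi=0$ on $X\setminus S$ for some $\cF$ with $0<k<r$. By Riemann's extension theorem, $\pi$ extends to a basic holomorphic self-adjoint idempotent on $X$. So $E=\im\pi\oplus\ker\pi$ is an orthogonal holomorphic splitting. Both summands are Hermitian-Einstein with factor $\gamma$, and so have slope $\mu(E)$. The result follows by induction on $r$.
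\end{proof}

\begin{proposition}\label{prop:unique}
If $E$ is simple, then any two Hermitian-Einstein metrics on $E$ are proportional.
\end{proposition}
\begin{proof}
Call them $h_0$ and $h_0(f\cdot,\cdot)$. Both have mean curvature $\gamma$, so integrating (\ref{equ:trace}) gives $\db f=0$. As $E$ is simple, $f$ is a constant multiple of the identity.
\end{proof}

\section{Existence of Hermitian-Einstein metrics}\label{sec:hk}

We look for metrics $h=h_0(f\cdot,\cdot)$ which solve
\begin{equation}\label{equ:main}
K(h)-\gamma=\eps(1-f).
\end{equation}
The aim is to reach $\eps=0$. Norms refer to $h_0$ unless indicated otherwise, and $K_0=K(h_0)$. Put $L_0=i\Lambda\db\partial_0$, acting on $\End E$. Expanding (\ref{equ:change}) gives
\begin{equation}\label{equ:semilinear}
L_0f=f\big(K(h)-K_0\big)+i\Lambda\big((\db f)f^{-1}\wedge\partial_0f\big).
\end{equation}
By Lemma \ref{lem:linear} (i) and Schauder estimates, every positive solution $f\in W^{2,N}_B$ of (\ref{equ:main}) is therefore smooth.

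\subsection{An initial solution}

Let $\hat h$ be any metric on $E$. Choose $\hat\eps>0$ so large that the $\hat h$-self-adjoint endomorphism
\[
\hat f=1-\hat\eps^{-1}\big(K(\hat h)-\gamma\big)
\]
is positive, and define $h_0=\hat h(\hat f^{-1}\cdot,\cdot)$. Then $\hat f$ solves (\ref{equ:main}) with $\eps=\hat\eps$. We keep this $h_0$ from now on. Constants $C$ are independent of $\eps\in(0,\hat\eps]$ and of the solution.

\subsection{Continuity method: openness}

\begin{lemma}\label{lem:open}
The set of $\eps>0$ for which (\ref{equ:main}) has a solution is open.
\end{lemma}
\begin{proof}
The expression $f\big(K(h)-\gamma-\eps(1-f)\big)$ is $h_0$-self-adjoint. It defines a smooth map of $\eps$ and of positive $f\in W^{2,N}_B$, with values in the self-adjoint elements of $L^N_B$. A self-adjoint variation of $f$ has the form $f\eta$, with $\eta$ self-adjoint for $h$. At a solution, the derivative of the map in this direction is
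\[
f\left(i\Lambda\db\partial_h\eta+\eps f\eta\right),
\]
where $\partial_h+\db$ is the Chern connection of $h$. By Lemma \ref{lem:linear}, the derivative has index zero and its kernel consists of smooth sections. Suppose that $i\Lambda\db\partial_h\eta+\eps f\eta=0$. Multiplying by $\eta$ and taking the trace gives
\[
\tfrac12P\tr\eta^2+|\db\eta|_h^2+\eps|f^{1/2}\eta|_h^2=0,
\]
and integration gives $\eta=0$. So the derivative is invertible, and the implicit function theorem applies.
\end{proof}

\subsection{Upper bounds}

\begin{lemma}\label{lem:upper}
Every solution with $0<\eps\le\hat\eps$ satisfies
\[
\int_X\tr f=rV,\qquad f\le C,\qquad |K(h)|\le C,\qquad \|f\|_{W^{1,2}}\le C .
\]
\end{lemma}
\begin{proof}
The first statement is the integral of the trace of (\ref{equ:main}). By (\ref{equ:trace}),
\[
P\tr f+\big|(\db f)f^{-1/2}\big|^2=\tr\big(f(\gamma+\eps-K_0)\big)-\eps\tr f^2\le C\tr f .
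\]
So (\ref{equ:mean}) bounds $f$, and then (\ref{equ:main}) bounds $K(h)$. Integrating the displayed inequality bounds $\db f$ in $L^2$.
\end{proof}

Let $(\eps_j,f_j)$ be any sequence of solutions with $0<\eps_j\le\hat\eps$, and let $h_j$ be the corresponding metrics. By Rellich's theorem, after passing to a subsequence we have
\begin{equation}\label{equ:limit}
\eps_j\to\eps\ge0,\qquad f_j\to f_\infty\ \text{ boundedly and almost everywhere}.
\end{equation}
The limit is basic and non-negative. It is not identically zero, because $\int_X\tr f_\infty=rV$.

\subsection{Lower bound: the destabilising subsheaf}

\begin{proposition}\label{prop:lower}
If $E$ is stable, then every solution with $0<\eps\le\hat\eps$ satisfies $f\ge C^{-1}$.
\end{proposition}
\begin{proof}
Otherwise there is a sequence as in (\ref{equ:limit}) with $\inf_X\det f_j\to0$. By (\ref{equ:det}) and (\ref{equ:osc}), the oscillation of $\log\det f_j$ is bounded. Hence $\det f_\infty=0$ almost everywhere. Let $\pi$ be the orthogonal projection to $\ker f_\infty$.

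By dominated convergence, we have in $L^2$
\[
\lim_{\delta\to0}\ \lim_{j\to\infty}\ \delta(f_j+\delta)^{-1}=\lim_{\delta\to0}\ \delta(f_\infty+\delta)^{-1}=\pi .
\]
After passing to a subsequence, we can therefore choose $\delta_j>0$ such that $p_j=\delta_j(f_j+\delta_j)^{-1}$ converges to $\pi$ in $L^2$. Put
\[
q_j=1-p_j,\qquad \beta_j=p_j^{-1/2}(\db p_j)q_j^{-1/2}.
\]
Integrate (\ref{equ:resolvent}), and use $\int_X\tr(K(h_j)-K_0)=0$ and (\ref{equ:main}). This gives
\[
\|\beta_j\|_{L^2}^2=\int_X\tr\big(p_j(K_0-K(h_j))\big)=\int_X\tr\big(p_j(K_0-\gamma)\big)-\eps_j\int_X\tr\big(p_j(1-f_j)\big).
\]
Since $\pi f_\infty=0$, it follows that
\begin{equation}\label{equ:key}
\lim_j\|\beta_j\|_{L^2}^2=\int_X\tr\big(\pi(K_0-\gamma)\big)-\eps\int_X\tr\pi .
\end{equation}

Now $\db p_j=p_j^{1/2}\beta_jq_j^{1/2}$, so $|\db p_j|\le|\beta_j|$. Hence $p_j\to\pi$ weakly in $W^{1,2}_B$, and $\|\db\pi\|^2_{L^2}$ is at most the limit (\ref{equ:key}). Moreover,
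\[
\|q_j\db p_j\|_{L^1}\le\|q_jp_j^{1/2}\|_{L^2}\|\beta_j\|_{L^2}\to0,
\]
because $\int_X\tr(q_j^2p_j)\to\int_X\tr\big((1-\pi)\pi\big)=0$. As $q_j\to1-\pi$ strongly in $L^2$, we conclude that $(1-\pi)\db\pi=0$.

Thus $\pi$ is a weakly holomorphic subbundle. Its rank satisfies $0<k<r$, since $f_\infty$ is singular almost everywhere but not identically zero. Let $\cF$ be the subsheaf given by Theorem \ref{thm:reg}. By (\ref{equ:slope}) and (\ref{equ:key}),
\[
\deg\cF-k\mu(E)\ge c_n\eps kV\ge0,
\]
which contradicts stability.
\end{proof}

\subsection{Continuity method: compactness}

\begin{proposition}\label{prop:compact}
If $E$ is stable, then the limit $f_\infty$ in (\ref{equ:limit}) is a smooth positive solution of (\ref{equ:main}) with parameter $\eps$. This includes the case $\eps=0$.
\end{proposition}
\begin{proof}
We know that $C^{-1}\le f_j\le C$. So Donaldson's distance
\[
\sigma_{jl}=\tr(f_j^{-1}f_l)+\tr(f_l^{-1}f_j)-2r=\big|f_j^{-1/2}(f_j-f_l)f_l^{-1/2}\big|^2
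\]
is uniformly comparable to $|f_j-f_l|^2$. Applying (\ref{equ:trace}) to the pairs of metrics $(h_j,h_l)$ and $(h_l,h_j)$ gives
\[
P\sigma_{jl}\le C|K(h_j)-K(h_l)| .
\]
By (\ref{equ:main}) and (\ref{equ:limit}), the right hand side tends to zero in $L^N$ as $j,l\to\infty$, and $\sigma_{jl}$ tends to zero in $L^1$. So (\ref{equ:mean}) shows that $f_j$ converges uniformly.

By (\ref{equ:semilinear}) we have $|L_0f_j|\le C(1+|\nabla f_j|^2)$. Put $u=f_j-f_l$. The elliptic estimate for $\widetilde L_0$ and the Gagliardo-Nirenberg inequality give
\[
\|u\|_{W^{2,N}}\le C\|\nabla u\|_{L^{2N}}^2+C(l)\le C'\|u\|_{L^\infty}\|u\|_{W^{2,N}}+C(l),
\]
where $C'$ is independent of $j$ and $l$, and $C(l)$ is independent of $j$. Fix $l$ so large that $C'\|f_j-f_l\|_{L^\infty}\le\frac12$ for all $j\ge l$. Then the first term on the right can be absorbed, so $f_j$ is bounded in $W^{2,N}$. It follows that $f_j\to f_\infty$ weakly in $W^{2,N}_B$ and strongly in $C^1$. We may therefore pass to the limit in (\ref{equ:semilinear}). So $f_\infty$ is a positive solution of (\ref{equ:main}), and hence smooth.
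\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $E$ is stable. Let $\eps_*$ be the infimum of the non-empty set of $\eps\in(0,\hat\eps]$ for which (\ref{equ:main}) has a solution. By Proposition \ref{prop:compact} there is a solution with parameter $\eps_*$, and Lemma \ref{lem:open} then forces $\eps_*=0$. This solution is a transverse Hermitian-Einstein metric.

If $E$ is polystable, each stable summand inherits a metric from $E$, and so has a Hermitian-Einstein metric. The summands have equal slopes and hence equal Einstein factors, so the direct sum metric is Hermitian-Einstein. The converse and the uniqueness statement are Propositions \ref{prop:necessary} and \ref{prop:unique}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bh}D. Baraglia, P. Hekmati, A foliated Hitchin-Kobayashi correspondence, {\em Adv. Math.} {\bf 408} (2022), Paper No. 108661; arXiv:1802.09699.
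\bibitem{csz}H.-D. Cao, X. Sun, Y. Zhang, The Hermitian-Yang-Mills iteration on stable bundles, arXiv:2606.20307 (2026).
\bibitem{don}S. K. Donaldson, Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles, {\em Proc. London Math. Soc.} (3) {\bf 50} (1985), 1-26.
\bibitem{elk}A. El Kacimi-Alaoui, Op\'erateurs transversalement elliptiques sur un feuilletage riemannien et applications, {\em Compositio Math.} {\bf 73} (1990), 57-106.
\bibitem{eg}L. C. Evans, R. F. Gariepy, Measure theory and fine properties of functions. CRC Press, Boca Raton, 1992.
\bibitem{fxyy}J. Fan, Z. Xiong, X. Yang, S.-T. Yau, Iterative construction of Hermitian-Einstein metrics on stable bundles, arXiv:2606.30121 (2026).
\bibitem{gt}D. Gilbarg, N. S. Trudinger, Elliptic partial differential equations of second order, 2nd ed. Springer, Berlin, 1983.
\bibitem{gko}L. H. S. Gomes, H. Kasuya, T. Ono, Kobayashi-Hitchin correspondence on equivariant and basic bundles, arXiv:2611.18283 (2026).
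\bibitem{kob}S. Kobayashi, Differential geometry of complex vector bundles. Princeton University Press, Princeton, 1987.
\bibitem{levi}E. E. Levi, Studii sui punti singolari essenziali delle funzioni analitiche di due o pi\`u variabili complesse, {\em Ann. Mat. Pura Appl.} {\bf 17} (1910), 61-87.
\bibitem{ly}J. Li, S.-T. Yau, Hermitian-Yang-Mills connection on non-K\"ahler manifolds. Mathematical aspects of string theory (San Diego, 1986), 560-573, World Scientific, Singapore, 1987.
\bibitem{lt}M. L\"ubke, A. Teleman, The Kobayashi-Hitchin correspondence. World Scientific, River Edge, 1995.
\bibitem{pop}D. Popovici, A simple proof of a theorem by Uhlenbeck and Yau, {\em Math. Z.} {\bf 250} (2005), 855-872.
\bibitem{rum}H. Rummler, Quelques notions simples en g\'eom\'etrie riemannienne et leurs applications aux feuilletages compacts, {\em Comment. Math. Helv.} {\bf 54} (1979), 224-239.
\bibitem{shi}B. Shiffman, Complete characterization of holomorphic chains of codimension one, {\em Math. Ann.} {\bf 274} (1986), 233-256.
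\bibitem{sic}J. Siciak, Separately analytic functions and envelopes of holomorphy of some lower dimensional subsets of $\C^n$, {\em Ann. Polon. Math.} {\bf 22} (1969), 145-171.
\bibitem{sim}C. T. Simpson, Constructing variations of Hodge structure using Yang-Mills theory and applications to uniformization, {\em J. Amer. Math. Soc.} {\bf 1} (1988), 867-918.
\bibitem{siu}Y.-T. Siu, Techniques of extension of analytic objects. Marcel Dekker, New York, 1974.
\bibitem{uy}K. Uhlenbeck, S.-T. Yau, On the existence of Hermitian-Yang-Mills connections in stable vector bundles, {\em Comm. Pure Appl. Math.} {\bf 39} (1986), S257-S293.
\bibitem{wyy}M. Wang, X. Yang, S.-T. Yau, Existence of twisted Hermitian-Einstein metrics on unstable vector bundles, arXiv:2606.15102 (2026).
\end{thebibliography}

\end{document}
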